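\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm3}{Theorem 3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\title{A short proof of the endpoint restriction estimates\\ for the paraboloid over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the endpoint restriction estimates of A.~Lewko and M.~Lewko for the paraboloid over a finite field. The $L^4$ estimates in three and higher dimensions follow together, and directly for arbitrary functions, from one moment bound for a convolution. That bound uses only linear algebra and the Cauchy--Schwarz inequality. It also yields a constant independent of the dimension, and the optimal exponent in the odd dimensions considered. The $L^2$ estimates then follow by the argument of Mockenhaupt and Tao, which we give in full.
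\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification. 42B10}}

\section{Introduction}

The restriction problem asks when the Fourier transform of an $L^p$ function can be controlled on a curved hypersurface; see \cite{T} for the Euclidean background. Mockenhaupt and Tao \cite{MT} posed it over finite fields, where one seeks bounds that are uniform in the field.

We first fix notation. Let $F$ be a finite field of odd order $q$, and let $e$ be a nontrivial additive character of $F$. Let $n\ge3$ and $d:=n-1$. The paraboloid
\[
\PP:=\{(\gamma,\gamma\cdot\gamma):\gamma\in F^{d}\}
\]
carries the uniform probability measure $d\sigma$, and we regard functions on $\PP$ as functions of $\gamma$. On $F^n$, the norms $\|\cdot\|_r$, inner products and convolutions are taken with respect to counting measure. For $f:\PP\to\mathbb{C}$ and $g:F^n\to\mathbb{C}$, put
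\[
(fd\sigma)^\vee(x):=q^{-d}\sum_{\xi\in\PP}f(\xi)e(x\cdot\xi),\qquad
\hat g(\xi):=\sum_{x\in F^n}g(x)e(-x\cdot\xi).
\]
We write $\RR(p\to r)$ for the best constant in either of the dual inequalities
\[
\|(fd\sigma)^\vee\|_r\le \RR(p\to r)\|f\|_{L^p(\PP,d\sigma)},\qquad
\|\hat g\|_{L^{p'}(\PP,d\sigma)}\le \RR(p\to r)\|g\|_{r'}.
\]
The notation $X\ll Y$ means that $X\le CY$ with $C$ depending only on $n$.

The next two theorems are due to A.~Lewko and M.~Lewko \cite{LL}. Up to logarithmic factors they had been proved in \cite{MT} and by Iosevich and Koh \cite{IK}, respectively.

\begin{theorem}\label{thm:three}
If $n=3$ and $-1$ is not a square in $F$, then $\RR(\frac85\to4)\ll1$ and $\RR(2\to\frac{18}{5})\ll1$.
\end{theorem}

\begin{theorem}\label{thm:higher}
Suppose that $n\ge4$ is even, or that $n\equiv3\pmod 4$ and $-1$ is not a square in $F$. Then $\RR(\frac{4n}{3n-2}\to4)\ll1$ and $\RR(2\to\frac{2n^2}{n^2-2n+2})\ll1$.
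\end{theorem}

For odd $n$, the hypothesis in \cite{LL} is that $q=\ell^m$ for a prime $\ell\equiv3\pmod4$ with $4\nmid m(n-1)$. This forces $m$ to be odd and $n\equiv 3\pmod 4$, and it is equivalent to the hypothesis above.

The proof in \cite{LL} bounds the mixed additive energy of two subsets of $\PP$, by point-line incidences when $n=3$ and by the exponential sum estimates of \cite{IK} otherwise. It then sums over pairs of dyadic level sets. Iosevich, Koh and M.~Lewko \cite{IKL} and Koh, Pham and Vinh \cite{KPV} later obtained better energy bounds from point-hyperplane incidences and the Fourier transform of the zero sphere. These give another route to the $L^4$ estimate of Theorem \ref{thm:higher}, but not to that of Theorem \ref{thm:three}. The closest recent work is that of Pham and Xue \cite{PX}, who prove the sharp $L^4$ estimate for spheres in odd dimensions. They combine a weighted incidence theorem, proved by induction on the dimension, with a bilinear dyadic summation like that of \cite{LL}.

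Our proof of the $L^4$ estimates needs no incidence theorem, Gauss sum, induction or level set. The additive energy is the second moment of a convolution, and a higher moment turns out to be easier to estimate. The representations of a given point as a sum of two points of $\PP$ are parametrized by a sphere in $F^d$, so the $(h+1)$-st moment counts $(h+1)$-tuples on these spheres. We take $h=\lceil n/2\rceil$. Then an affinely independent tuple lies on few spheres, while in a dependent tuple one of the points has few possible positions, and these two counts agree up to a factor of $2$. When $n=3$ this is just the fact that three points determine a circle. H\"older's inequality then returns us to the second moment, with the following result.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:higher}, which include those of Theorem \ref{thm:three}, we have $\RR(\frac{4h}{3h-1}\to4)\le2$, where $h=\lceil n/2\rceil$.
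\end{theorem}

The exponent is $\frac{4n}{3n-2}$ for even $n$. For odd $n$ it is $\frac{4n+4}{3n+1}$, which is smaller than $\frac{4n}{3n-2}$ and equals $\frac85$ when $n=3$. Since $d\sigma$ is a probability measure, $\RR(p\to4)$ is non-increasing in $p$. Thus Theorem \ref{thm:main} contains the $L^4$ estimates of Theorems \ref{thm:three} and \ref{thm:higher}. The exponent is optimal, by the subspace examples of \cite{MT} (see \cite[Section 1]{IKL}). For odd $n\ge7$ it matches the exponent for spheres in \cite{PX}; we have not seen it proved for the paraboloid.

Expanding a power and sorting tuples by their affine span is a device from the theory of the $k$-plane transform. It goes back to Drury \cite{D} and Christ \cite{Ch}, and was used over finite fields by Carbery, Stones and Wright \cite{CSW} and by Koh \cite{K}. Lemma \ref{lem:geometry}(b) below has a counterpart in \cite[Section 2.2]{PX}, which uses the same classical determinant computation. According to \cite{LL}, Bennett, Carbery, Garrig\'os and Wright independently found another proof of Theorem \ref{thm:three} (see \cite{Ca}). We have not compared our argument with theirs, and claim no priority for its three-dimensional case.

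Section 2 proves Theorem \ref{thm:main}. Section 3 deduces the $L^2$ estimates by the method of \cite{MT} and \cite{IK}; that deduction is not new. The $L^2$ exponents have since been improved by further arguments, for instance in \cite{IKL}, \cite{KPV} and \cite{L}.

\section{An $L^4$ Restriction Theorem for the Paraboloid}

We assume the hypotheses of Theorem \ref{thm:main}, and set
\[
h:=\lceil n/2\rceil,\qquad k:=d-h.
\]
Thus $h-1=k$ when $n$ is even, and $h-1=k+1$ when $n$ is odd. For $z=(y,s)\in F^d\times F$, define the sphere
\[
S_z:=\{\gamma\in F^d:\ \gamma\cdot\gamma+(y-\gamma)\cdot(y-\gamma)=s\}.
\]
The points of $\PP$ above $\gamma$ and $\gamma'$ sum to $z$ exactly when $\gamma\in S_z$ and $\gamma'=y-\gamma$. The reflection $\gamma\mapsto y-\gamma$ maps $S_z$ onto itself.

\subsection{Two Combinatorial Lemmas}

\begin{lemma}\label{lem:geometry}
\textup{(a)} Any $h+1$ affinely independent points of $F^d$ lie on $S_z$ for exactly $q^k$ values of $z$.

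\textup{(b)} The affine span of any $h$ points of $F^d$ contains at most $2q^k$ points of each $S_z$.
\end{lemma}

\begin{proof}
(a) Make the bijective change of variables $(y,s)\mapsto(y,t)$, where $t=s-y\cdot y$. The condition $\gamma\in S_z$ becomes $2\gamma\cdot y+t=2\gamma\cdot\gamma$. Affinely independent points therefore impose $h+1$ independent linear equations on $(y,t)\in F^n$, and these have $q^{n-h-1}=q^k$ solutions.

(b) The span lies in an affine subspace $V$ of dimension $h-1$. If $n$ is even, then $|V|=q^k$ and we are done.

If $n$ is odd, then $h-1=d/2$ is odd. We claim that some direction $\eta$ parallel to $V$ has $\eta\cdot\eta\ne0$. If not, then by polarization any two such directions are orthogonal. Extend a basis of these directions to a basis of $F^d$, forming the columns of an invertible matrix $A$. Then $A^TA=\left(\begin{smallmatrix}0&B\\B^T&C\end{smallmatrix}\right)$ with square blocks of odd size. Hence $(\det A)^2=-(\det B)^2$, which is impossible because $-1$ is not a square.

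Now $V$ is a union of $q^k$ lines in the direction $\eta$. On each of them the equation of $S_z$ is a quadratic with leading coefficient $2\eta\cdot\eta\neq0$, so it has at most two solutions.
\end{proof}

Let $w:F^d\to[0,1]$ satisfy $\sum_\gamma w(\gamma)=1$. For $z=(y,s)$, define
\[
a_z(\gamma):=\sqrt{w(\gamma)w(y-\gamma)},\qquad
v(z):=\sum_{\gamma\in S_z}a_z(\gamma),\qquad
u(z):=\sum_{\gamma\in S_z}a_z(\gamma)^2 .
\]
By Cauchy--Schwarz, and because each ordered pair of points of $\PP$ has exactly one sum,
\begin{equation}\label{eq:trivial}
v(z)\le1,\qquad \sum_z u(z)=1.
\end{equation}

\begin{lemma}\label{lem:moment}
We have $\sum_z v(z)^{h+1}\le C_h\,q^k$, where $C_h:=2+2(h+1)^2$.
\end{lemma}

\begin{proof}
Call the sum $X$ and expand the power:
\[
X=\sum_z\ \sum_{\gamma_0,\dots,\gamma_h\in S_z}\ \prod_{i=0}^h a_z(\gamma_i).
\]
Consider first the affinely independent tuples. We have
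\[
\prod_i a_z(\gamma_i)\le\frac12\prod_i w(\gamma_i)+\frac12\prod_i w(y-\gamma_i).
\]
The reflection $\gamma\mapsto y-\gamma$ permutes the independent tuples in $S_z$, so the two terms on the right have the same sum. Summing over $z$ first and using Lemma \ref{lem:geometry}(a), we find that the independent tuples contribute at most $q^k\big(\sum_\gamma w(\gamma)\big)^{h+1}=q^k$.

In a dependent tuple, one of the $h+1$ points lies in the affine span of the others. Fix its index, the other $h$ points, and $z$. By Lemma \ref{lem:geometry}(b) and Cauchy--Schwarz, the sum of $a_z$ over the possible positions of this point is at most $\sqrt{2q^k u(z)}$. Hence the dependent tuples contribute at most
\[
(h+1)\sqrt{2q^k}\,\sum_z v(z)^h\sqrt{u(z)}
\le (h+1)\sqrt{2q^k}\,\Big(\sum_z v(z)^{2h}\Big)^{1/2}
\le (h+1)\sqrt{2q^kX}.
\]
Here we used Cauchy--Schwarz, \eqref{eq:trivial}, and $2h\ge h+1$. Altogether,
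\[
X\le q^k+(h+1)\sqrt{2q^kX}\le q^k+(h+1)^2q^k+X/2,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In extension form, the statement to be proved is the following.

\begin{thm3}
Let $p=\frac{4h}{3h-1}$. Then $\|(fd\sigma)^\vee\|_4\le2\|f\|_{L^p(\PP,d\sigma)}$ for every $f:\PP\to\mathbb{C}$.
\end{thm3}

\begin{proof}
Normalize so that $\sum_\gamma|f(\gamma)|^p=1$, and take $w=|f|^p$. Put
\[
\Phi(z):=\sum_{\gamma\in S_z}f(\gamma)f(y-\gamma),\qquad\text{so that}\qquad
(fd\sigma)^\vee(x)^2=q^{-2d}\sum_z\Phi(z)e(x\cdot z).
\]
Since $\frac2p=2\cdot\frac{h-1}{2h}+\frac{h+1}{2h}$, H\"older's inequality gives
\[
|\Phi(z)|\le\sum_{\gamma\in S_z}a_z(\gamma)^{2/p}\le u(z)^{\frac{h-1}{2h}}\,v(z)^{\frac{h+1}{2h}}.
\]
By H\"older's inequality again, together with \eqref{eq:trivial} and Lemma \ref{lem:moment},
\[
\sum_z|\Phi(z)|^2\le\Big(\sum_z u(z)\Big)^{1-1/h}\Big(\sum_z v(z)^{h+1}\Big)^{1/h}\le (C_h\,q^k)^{1/h}.
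\]
Now $n-4d+k/h=-d(3-1/h)=-4d/p$, so Plancherel's theorem yields
\[
\|(fd\sigma)^\vee\|_4^4=q^{n-4d}\sum_z|\Phi(z)|^2\le C_h^{1/h}q^{-4d/p}=C_h^{1/h}\|f\|_{L^p(\PP,d\sigma)}^4.
\]
Finally, $C_h\le16^h$.
\end{proof}

\section{The $L^2$ Restriction Theorem for the Paraboloid}

Write $(d\sigma)^\vee=\delta_0+K$, where $\delta_0$ is the indicator function of the origin. For $x\in F^d$, orthogonality gives $K(x,0)=0$, and completing the square gives
\begin{equation}\label{eq:kernel}
K(x,t)=q^{-d}\,G(t)^d\,e\Big(-\frac{x\cdot x}{4t}\Big)\quad(t\ne0),\qquad G(t):=\sum_{a\in F}e(ta^2).
\end{equation}
Here $|G(t)|^2=\sum_{a,b}e\big(t(b^2+2ab)\big)=q$. Thus $|K|\le q^{-d/2}$. We also have $\hat K=q1_{\PP}-1$, so $|\hat K|\le q$.

\subsection{A Slicing Lemma}

\begin{lemma}\label{lem:slice}
If $\RR(p\to4)\ll1$, then $\|g*K\|_4\ll q^{\frac{n+1}{2}-\frac np}\|g\|_p$ for every $g:F^n\to\mathbb{C}$.
\end{lemma}

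\begin{proof}
Suppose first that $g$ is supported on $F^d\times\{0\}$, and put $f(\gamma):=g(\gamma,0)$. Then $g*K$ vanishes when $t=0$. When $t\ne0$, \eqref{eq:kernel} gives
\[
|g*K(x,t)|=q^{-d/2}\Big|\sum_\gamma f(\gamma)\,e\Big(\frac{x\cdot\gamma}{2t}-\frac{\gamma\cdot\gamma}{4t}\Big)\Big|
=q^{d/2}\Big|(fd\sigma)^\vee\Big(\frac{x}{2t},-\frac1{4t}\Big)\Big|.
\]
The map $(x,t)\mapsto(\frac{x}{2t},-\frac1{4t})$ is injective, so
\[
\|g*K\|_4\le q^{d/2}\|(fd\sigma)^\vee\|_4\ll q^{d/2-d/p}\|g\|_p.
\]
By translation, the same bound holds for functions supported on any slice $F^d\times\{t\}$. A general $g$ is the sum of its $q$ slices $g_t$, and $\sum_t\|g_t\|_p\le q^{1-1/p}\|g\|_p$ by H\"older's inequality. The triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:three} and \ref{thm:higher}}

Only the $L^2$ estimates remain. For $0\le\alpha,\beta\le1$, let $N(\alpha,\beta)$ be the best constant in
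\[
|\langle g_1*K,g_2\rangle|\le N(\alpha,\beta)\,\|g_1\|_{1/\alpha}\|g_2\|_{1/\beta}
\]
for complex-valued $g_1,g_2$. The Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL} states that $\log N$ is convex on $[0,1]^2$. Since $K(-x)=\overline{K(x)}$ on $F^n$, the function $N$ is also symmetric.

Put $M(\alpha):=N(\alpha,\alpha)$. The bounds on $K$ and $\hat K$ give
\[
M(1)\le q^{-d/2},\qquad M(\tfrac12)\le q.
\]
If $\RR(p\to4)\ll1$, then taking the midpoint of $(\frac1p,\frac34)$ and $(\frac34,\frac1p)$ and applying Lemma \ref{lem:slice} gives
\begin{equation}\label{eq:mid}
M\big(\tfrac1{2p}+\tfrac38\big)\le N\big(\tfrac1p,\tfrac34\big)\ll q^{\frac{n+1}{2}-\frac np}.
\end{equation}
For $r\ge2$ we have $\|g\|_2\le\|g\|_{r'}$, and hence
\[
\|\hat g\|_{L^2(\PP,d\sigma)}^2=\langle g*(d\sigma)^\vee,g\rangle=\|g\|_2^2+\langle g*K,g\rangle\le\big(1+M(1-\tfrac1r)\big)\|g\|_{r'}^2.
\]
So $\RR(2\to r)\ll1$ whenever $M(1-\frac1r)\ll1$.

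If $n=3$, take $p=\frac85$, as Theorem \ref{thm:main} allows. Then \eqref{eq:mid} reads $M(\frac{11}{16})\ll q^{1/8}$, and convexity gives
\[
M\big(1-\tfrac5{18}\big)\le M\big(\tfrac{11}{16}\big)^{8/9}M(1)^{1/9}\ll q^{1/9}q^{-1/9}=1.
\]
This proves Theorem \ref{thm:three}, and with it the case $n=3$ of Theorem \ref{thm:higher}.

If $n\ge4$, take $p=\frac{4n}{3n-2}$. Then \eqref{eq:mid} reads $M(\frac{3n-1}{4n})\ll q^{(4-n)/4}$. Since
\[
1-\frac{n^2-2n+2}{2n^2}=\frac4n\cdot\frac{3n-1}{4n}+\frac{n-4}{n}\cdot\frac12,
\]
convexity gives
\[
M\big(1-\tfrac{n^2-2n+2}{2n^2}\big)\le M\big(\tfrac{3n-1}{4n}\big)^{4/n}M\big(\tfrac12\big)^{(n-4)/n}\ll q^{(4-n)/n}q^{(n-4)/n}=1.
\]
This proves Theorem \ref{thm:higher}. \qed

\end{document}
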